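\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\OO}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bo}{\mathbf o}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Exceptional pairs in every degree]{Exceptional pairs on del Pezzo surfaces of every degree
and the largest spaces of compatible Feigin--Odesskii brackets}
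\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$ we determine the ranks and degrees of the bundles $V$ that form an exceptional pair
$(\OO,V)$ on a del Pezzo surface of degree $k$, extending a theorem of Polishchuk and Rains for $k=4$.
The answer is given by triangulations of a polygon. We then attach an explicit integer $k(d,r)$ to
coprime $d,r$ and include every Feigin--Odesskii bracket $q_{d,r}$ in a linear space of such brackets of
dimension $k(d,r)+1$. When $q_{d,r}$ is generically symplectic, we prove that no larger space exists.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$ (for other fields see Remark \ref{char-rem}).

For an object $E$ of the derived category of a del Pezzo surface put $v(E)=(\deg E,\rk E)$, where
$\deg E=-K\cdot c_1(E)$. We say that a coprime pair $(d,r)$ \emph{occurs in degree $k$} if some del Pezzo
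surface with $K^2=k$ carries an exceptional pair $(\OO,V)$ with $v(V)=(d,r)$. For $k\ne8$ every surface of
degree $k$ then carries one, and for $r>0$ one can take $V$ to be a vector bundle (see Sec.\ \ref{twist-sec}).

Polishchuk and Rains \cite[Thm.\ A]{PR} proved that all pairs occur in degree $4$, hence also in lower degrees.
They settled $k=9$ as well, and showed for $5\le k\le 8$ that a pair with $q:=d^2-kdr+kr^2<0$ occurs
exactly when $q\ge-k$ \cite[Sec.\ 5]{PR}. This leaves the region $q>0$ for $5\le k\le8$. Shifts, duality,
mutations and Serre duality show that occurrence is invariant under replacing $(d,r)$ by $(-d,-r)$,
$(kr-d,r)$ or $(d,d-r)$. If $q>0$ and $0<d/r\le k/2$, then $|d-r|<|r|$, so these operations lead to a pair
with $d\le0\le r$. Part (i) of our first theorem decides all such pairs. Part (ii) treats exceptional pairs in
which neither member need be a line bundle.

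The \emph{Wahl chain} of coprime integers $n>a>0$ is the sequence $w_1,\dots,w_l\ge2$ with
$$\frac{n^2}{na-1}=w_1-1/(w_2-\cdots-1/w_l).$$
For a triangulation $\tau$ of a convex $N$-gon by diagonals, let $\tau_i$ be the number of triangles at the
$i$th vertex (for $N=2$ we allow just $\tau=(0,0)$). A sequence $(c_1,\dots,c_N)$ \emph{dominates} $\tau$ if
$c_i\ge\tau_i$ for all $i$. A pair $(V_1,V_2)$ has \emph{type} $(d,r)$ if an element of $\SL_2(\Z)$ takes
$v(V_1),v(V_2)$ to $(0,1),(d,r)$.

\medskip\noindent
{\bf Theorem A.} {\it (i) Let $5\le k\le8$ and let $d\le0\le r$ be coprime. If $dr=0$, then $(d,r)$ occurs in
degree $k$. Otherwise let $w_1,\dots,w_l$ be the Wahl chain of $(r-d,r)$. Then $(d,r)$ occurs in degree $k$
if and only if the sequence
$$(w_1+1,w_2,\dots,w_l,\underbrace{2,\dots,2}_{k-2})$$
dominates a triangulation.

\noindent
(ii) Let $d\ge4$ and $0<r<d$ be coprime, with Wahl chain $w_1,\dots,w_l$. Put
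$$c=(w_1+w_l,w_2,\dots,w_{l-1}),\qquad
k(d,r)=\max\{c_i-\tau_i\mid c\text{ dominates }\tau,\ 1\le i\le l-1\}.$$
There is a del Pezzo surface of degree $k\ge1$ with an exceptional pair of type $(d,r)$ if and only if
$k\le k(d,r)$.}

\medskip

In particular $k(d,r)\le9$, and the theorem of Polishchuk and Rains gives $k(d,r)\ge4$.
The closest result since \cite{PR} is due to Urz\'ua and Z\'u\~niga \cite{UZ}. They characterize the Wahl
singularities on degenerations of del Pezzo surfaces of each degree by zero continued fractions, which also
encode triangulations. This controls the rank of a single exceptional bundle and its degree modulo the rank.
They deduce a new proof of the case $k=4$, together with examples and obstructions for $k\ge5$.
The existence of a pair depends on more than these data (Example \ref{ex}).

We apply Theorem A to the Feigin--Odesskii brackets $q_{d,r}(C)$ on $\P^{d-1}$, where $C$ is an elliptic
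curve \cite{FO,HP}. By an \emph{FO space of type $(d,r)$} we mean a linear subspace of
$H^0(\P^{d-1},\bigwedge^2T)$ whose general element is such a bracket in suitable coordinates. Its elements are
pairwise compatible Poisson brackets. Building on \cite{OW,HP}, Theorem B of \cite{PR} includes every nonzero
$q_{d,r}(C)$ in an FO space of dimension $5$, and in a larger one for special $(d,r)$.

\medskip\noindent
{\bf Theorem B.} {\it Let $d\ge4$ and $0<r<d-1$ be coprime.

\noindent
(i) For every elliptic curve $C$, the bracket $q_{d,r}(C)$ lies in an FO space of dimension $k(d,r)+1$.

\noindent
(ii) Suppose $\gcd(d,r+1)=1$, that is, $q_{d,r}$ is generically symplectic. Then every FO space of type
$(d,r)$ has dimension at most $k(d,r)+1$.

\noindent
(iii) The hypothesis in (ii) cannot be omitted: for every $m$ there is an FO space of type $(4m,2m-1)$
and dimension $m$.}

\medskip

For instance, the dimension $5$ of \cite{PR} becomes $6$ for $q_{11,3}$ and $10$ for $q_{87,17}$, whereas $5$ is
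the exact maximum for $q_{13,5}$ and for infinitely many other types. Part (ii) applies to all $r$ when $d$ is
prime. Markarian and Polishchuk described compatibility for $r=1$ \cite{MP1} and for $(d,r)=(5,2)$ \cite{MP2}.
We do not determine the maximum when $\gcd(d,r+1)>1$.

For Theorem A we use the dictionary between exceptional collections and factorizations in $\SL_2(\Z)$, familiar
from mirror symmetry \cite{AKO,HT}, and Orevkov's normal form for such factorizations \cite{Or}.
Most of the work is in Theorem B(ii). Gelfand and Zakharevich \cite{GZ} modeled generic even-dimensional
bihamiltonian structures locally on Hilbert schemes of surfaces. We use a global form of this idea to attach to
each pencil in an FO space an exceptional pair on a rational elliptic surface. We then vary the pencil, and bound
the dimension by means of the root system orthogonal to the pair.

\section{Preliminaries}

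\subsection{Exceptional collections and products of twists}\label{twist-sec}

By a \emph{rational elliptic surface} we mean a relatively minimal one with a section. It is the blow-up of $\P^2$
at nine, possibly infinitely near, points of a smooth cubic. It is \emph{general} if it has $12$ nodal fibers.

Put $\langle(d,r),(d',r')\rangle=rd'-dr'$. On a del Pezzo or rational elliptic surface,
$\chi(E,F)-\chi(F,E)=\langle v(E),v(F)\rangle$. An exceptional object restricts to a spherical object on each
anticanonical curve, so its vector is primitive. The \emph{twist} in a primitive vector $v$ is
$T_v(w)=w-\langle v,w\rangle v$. For $\bp=(1,0)$ and $\bo=(0,1)$, viewed as columns,
$$T_\bp=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T_\bo=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
A mutation of an exceptional collection acts on its twists by the Hurwitz move
$(T_v,T_w)\mapsto(T_vT_wT_v^{-1},T_v)$.

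We use the following results of \cite{KO} on del Pezzo surfaces. Exceptional objects of nonzero rank are shifts
of bundles, every exceptional collection extends to a full one, and any two full ones are related by mutations
and shifts. Hence the possible sequences of vectors depend only on the deformation type of the surface.
Moreover, the vectors of a full collection in degree $k$ satisfy
\begin{equation}\label{rel}
T_{v_1}\cdots T_{v_{12-k}}T_\bp^k=1.
\end{equation}
Indeed, this holds for $(\OO(-1),\OO,\OO(1))$ on $\P^2$, and the left side is unchanged by mutations and by
appending $\OO_e$ after a blow-up.

\begin{lemma}\label{dict-lem}
(i) If primitive vectors satisfy \eqref{rel} with $k\ge1$, then for some $j$ the $T_\bp^jv_i$ are the vectors of a
full exceptional collection on a del Pezzo surface of degree $k$.

\noindent
(ii) The classes of an exceptional pair on a rational elliptic surface $S$ are the first two members of an
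exceptional basis of $K_0(S)$ whose twists have product $1$.
\end{lemma}

\begin{proof}
Let $S$ be general. It has no $(-2)$-curves, so contracting $k\ge1$ disjoint sections gives a del Pezzo surface
of degree $k$. A spherical object of rank zero on a fiber is a shift of the structure sheaf of a smooth point
\cite{BK}. Hence an exceptional object of rank zero on $S$ is a shift of a line bundle on a section.

(i) By the theorem of Moishezon and Livn\'e \cite{Mo}, any two factorizations of $1$ into $12$ twists are Hurwitz
equivalent. So the standard collection on $S$ mutates, up to shifts, into one with vectors
$v_1,\dots,v_{12-k},\bp,\dots,\bp$. Its last $k$ members are shifts of sheaves $\OO_{e_i}(j_i)$, and the sections
$e_i$ are disjoint by semiorthogonality. After tensoring with $\OO(\sum j_ie_i)$, the other members descend to
the surface obtained by contracting the $e_i$.

(ii) Exceptional pairs deform with the surface, so we may assume that $S$ is general. Then autoequivalences act
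on vectors through all of $\SL_2(\Z)$ \cite{Br}, so we may assume that the second member is $\OO_e$. The first
one descends to a del Pezzo surface of degree $1$. Complete it there to a full collection, apply \eqref{rel}, and
mutate the ten new objects to the right of the pair.
\end{proof}

\subsection{Factorizations and triangulations}

Put $M(c)=\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$ and
$M(c_1,\dots,c_N)=M(c_1)\cdots M(c_N)$. To a factorization $T_{v_1}\cdots T_{v_s}$ we attach the lattice
$$\Lambda=\Big\{a\in\Z^s\ \Big|\ \sum a_jv_j=0\Big\},\qquad
Q(a)=\sum a_j^2+\sum_{j<j'}\langle v_j,v_{j'}\rangle a_ja_{j'}.$$
This is the formula for $\chi(a,a)$ in an exceptional basis. A Hurwitz move is a mutation of that basis, so it
does not change $(\Lambda,Q)$. A \emph{root} is an element with $Q=2$. The existence criterion contained in the
next statement appears in \cite[Thm.\ 2.3]{Li}.

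\begin{prop}\label{tri-prop}
Let $N\ge2$, $c_1,\dots,c_N\ge0$ and $s=\sum c_i-3N+6$. Each triangulation $\tau$ dominated by $c$ gives a
factorization
\begin{equation}\label{nf}
-M(c)=T_{u_1}^{m_1}\cdots T_{u_N}^{m_N},\qquad m_i=c_i-\tau_i,\quad u_i=M(\tau_1,\dots,\tau_{i-1})\bp,
\end{equation}
into $s$ twists. Every factorization of $-M(c)$ into $s$ twists is Hurwitz equivalent to one of these.
The lattice of \eqref{nf} is positive definite, and its roots are the differences of two basis vectors from the
same block $T_{u_i}^{m_i}$.
\end{prop}

\begin{proof}
Removing triangles one at a time shows that $M(\tau)=-1$ and $\sum\tau_i=3N-6$. Since
$M(c_i)=T_\bp^{m_i}M(\tau_i)$, we get \eqref{nf}.

The preimage of $\SL_2(\Z)$ in the universal cover of $\SL_2(\R)$ is the braid group $B_3$, with
$\sigma_1\mapsto T_\bp$ and $\sigma_2\mapsto T_\bo$. A braid is determined by its image and its exponent sum.
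For $\Delta=\sigma_1\sigma_2\sigma_1$ we have $\sigma_1^c\Delta^{-1}\mapsto M(c)$ and $\Delta^2\mapsto-1$. So our
factorizations are the factorizations of
$$W\Delta^{2-N},\qquad W=\sigma_1^{c_1}\sigma_2^{c_2}\sigma_1^{c_3}\cdots,$$
into conjugates of $\sigma_1$. By \cite[Thm.\ 1]{Or}, for a positive word $W$ and $p\ge0$, each such factorization
of $W\Delta^{-p}$ is Hurwitz equivalent to one of the following kind: delete letters from $W$ so that the remaining
word equals $\Delta^p$, and conjugate each deleted letter by the remaining word to its left.
This gives \eqref{nf} for integers $0\le\tau_i\le c_i$ with $\prod(\sigma_1^{\tau_i}\Delta^{-1})=\Delta^{-2}$.

On the universal cover of the circle of rays, each factor moves the ray of $\bp$ by an angle in $(0,\pi)$, and
$\Delta^{-2}$ moves it by $\pi$. Hence $u_1,\dots,u_{N+1}=-u_1$ turn counterclockwise through a total angle $\pi$.
Also $\det(u_i,u_{i+1})=1$ and $u_{i-1}+u_{i+1}=\tau_iu_i$, where $u_0=-u_N$. Thus the $u_i$ are the vertices of a
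polygon made of Farey edges, and the Farey tessellation triangulates it with $\tau_i$ triangles at $u_i$.

After a rotation, $u_i=\lambda_i(1,y_i)$ with $\lambda_i>0$ and $y_1<\dots<y_N$. For $a\in\Lambda$ let $A_i$ be the
sum of its coordinates in the $i$th block. Since $\sum\lambda_iA_i=0$,
$$Q(a)-\sum a_j^2=-\sum_{i<i'}\lambda_iA_i\lambda_{i'}A_{i'}(y_{i'}-y_i)
=\sum_{i<N}(y_{i+1}-y_i)\Big(\sum_{j\le i}\lambda_jA_j\Big)^2\ge0.$$
So $Q$ is positive definite and a root has $\sum a_j^2\le2$. As no two $u_i$ are parallel, the roots are as stated.
\end{proof}

\section{Exceptional pairs on del Pezzo surfaces}

The Wahl chain of $(n,a)$ satisfies $\sum w_i=3l+1$ (see e.g.\ \cite[Sec.\ 2]{UZ}). With $b=n-a$, the inverse of
$na-1$ modulo $n^2$ is $nb-1$. Hence the usual matrix formula for a continued fraction gives
\begin{equation}\label{wahl}
M(w)=\begin{pmatrix}n^2&1-nb\\na-1&1-ab\end{pmatrix}=T_{(n,a)}^{-1}T_\bp T_\bo .
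\end{equation}

\begin{proof}[Proof of Theorem A]
(i) For $dr=0$ use $(\OO,\OO_e)$ for a $(-1)$-curve $e$, or the pull-back of $(\OO,\OO(1,-1))$ from $\P^1\times\P^1$.
Otherwise put $v'=(-d,r)$, the vector of $V^\vee$. By \eqref{rel} and Lemma \ref{dict-lem}(i), the dual pair
$(V^\vee,\OO)$ exists if and only if $T_\bo^{-1}T_{v'}^{-1}T_\bp^{-k}$ is a product of $10-k$ twists.
(The integer $j$ in the lemma is removed by tensoring with the inverse of the member of rank one.)

Let $c$ be the sequence in the statement. From \eqref{wahl} and the identities $T_\bp T_\bo M(2)=T_\bo$ and
$T_\bo=-T_\bp^{-2}T_\bo^{-1}T_\bp^{-2}$ we get
$$-M(c)=-T_\bp T_{(r-d,r)}^{-1}T_\bp^{3-k}T_\bo=T_\bp^2\big(T_{v'}^{-1}T_\bp^{-k}T_\bo^{-1}\big)T_\bp^{-2},$$
which is conjugate to $T_\bo^{-1}T_{v'}^{-1}T_\bp^{-k}$. Since $\sum c_i-3N+6=10-k$, Proposition \ref{tri-prop} applies.

(ii) By \eqref{wahl}, $M(w,0)=(T_\bo T_{(d,r)})^{-1}$. As $M(x,0,y)=-M(x+y)$, this matrix is conjugate to $-M(c)$.
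Here $N\ge2$, because $d\ge4$, and $\sum c_i-3N+6=10$.

A pair of type $(d,r)$ in degree $k$ therefore gives, by \eqref{rel}, a factorization of $-M(c)$ into $10$ twists
whose last $k$ factors are equal. Its lattice contains the root system $A_{k-1}$. By Proposition \ref{tri-prop},
the full root system is $\bigoplus A_{m_i-1}$ for some dominated triangulation. Hence $k\le\max m_i\le k(d,r)$.

Conversely, let $k\le m_i$ in \eqref{nf}. Move $k$ factors of this block to the right end by Hurwitz moves, and
conjugate so that they become $T_\bp$. We obtain a relation \eqref{rel} in which $(v_1,v_2)$ has type $(d,r)$,
and Lemma \ref{dict-lem}(i) gives the pair.
\end{proof}

\begin{cor}\label{basis-cor}
Let $(V_1,V_2)$ be an exceptional pair of type $(d,\pm r^{\pm1}\bmod d)$ on a rational elliptic surface. Then the
left orthogonal to $V_1,V_2$ in $K_0$ has an exceptional basis $x_1,\dots,x_{10}$ whose vectors are, up to
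$\SL_2(\Z)$, those of a factorization \eqref{nf} with all $m_i\le k(d,r)$.
\end{cor}

\begin{proof}
Replacing $r$ by $d-r$ reverses the Wahl chain, and dualizing a pair inverts $r$ modulo $d$. So neither operation
changes $k(d,r)$. Now apply Lemma \ref{dict-lem}(ii) and Proposition \ref{tri-prop} as in the preceding proof.
\end{proof}

\begin{example}\label{ex}
(1) For $k=5$ the pairs $(-7,3)$ and $(-10,3)$ give the sequences $(5,2,6,2,\dots,2)$ and $(6,2,6,2,\dots,2)$, of
lengths $8$ and $9$. A triangulation with $\tau_i\le2$ for $i\ne1,3$ has all its triangles at one vertex.
So $(-7,3)$ occurs and $(-10,3)$ does not.

(2) For $(d,r)=(11,3)$ we have $c=(6,5,3,2)$ and $k(d,r)=5$. For $(87,17)$ we have
$c=(8,2,2,2,2,2,2,2,5,10,2,2,2)$, which dominates $(8,1,2,2,2,2,2,2,5,1,2,2,2)$, so $k(d,r)=9$.

(3) For Fibonacci numbers $(d,r)=(F_{j+2},F_j)$ with $j\ge5$ odd, $c=(5,3,\dots,3,5,3,\dots,3)$, so $k(d,r)=4$.
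Here $r^2\equiv-1\bmod d$, so $\gcd(d,r+1)=1$ whenever $d$ is odd.
\end{example}

\begin{remark}\label{char-rem}
Theorem A holds over any algebraically closed field. An exceptional pair lifts to characteristic zero together with
the surface. Conversely, our pairs come from standard collections by mutations, which can be performed in any
characteristic.
\end{remark}

\section{Vector bundles on fibers of a rational elliptic surface}

Let $C_0=\sum m_\Theta\Theta$ be any fiber of a rational elliptic surface $S$. Recall that $\omega_{C_0}$ is trivial,
$h^0(\OO)=1$, the group $\Pic^0(C_0)$ is connected of dimension $1$, and its nontrivial elements have no cohomology.
A bundle has a multidegree $(d_\Theta)$ and a degree $\sum m_\Theta d_\Theta$.

\subsection{General bundles}

Call a bundle $F$ of rank $\rho$ and degree $\delta$ \emph{regular} if the algebra $\End F$ is generated by one element
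and has dimension $\gcd(\rho,\delta)$. The following proof adapts Atiyah's induction \cite{At}.

\begin{lemma}\label{reg-lem}
Regularity is an open condition, and every bundle on $C_0$ deforms, with fixed determinant, to a regular one.
\end{lemma}

\begin{proof}
On a smooth elliptic curve one always has $\dim\End F\ge\gcd(\rho,\delta)$ (see the proof of \cite[Lem.\ 2.6]{HP}).
A bundle $F$ on $C_0$ extends to a bundle $\hat F$ on the base change of $S$ to the complete local ring $\C[[t]]$
of the base, so the same inequality holds on $C_0$. Thus the endomorphism algebras near a regular bundle form a
vector bundle, which gives openness.

After a sufficiently positive twist, a bundle is an extension of its determinant by a trivial bundle. So any two
bundles of the same rank and determinant lie in one irreducible family. As $\Pic^0(C_0)$ is divisible, it remains
to find one regular bundle of each rank $\rho$ and each multidegree. Tensoring with line bundles shows that only the
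multidegree modulo $\rho$ matters.

Suppose that $C_0$ is reducible and $F$ is regular. Deformations of $F|_\Theta$ lift to $C_0$, so we may assume
$F|_\Theta=\OO(i)^j\oplus\OO(i+1)^{\rho-j}$. The bundle $\hat F'=\ker(\hat F\to\OO_\Theta(i)^j)$ is the image of
$\hat F$ under the inverse spherical twist in $\OO_\Theta(i)$ \cite{ST}. This equivalence is $\C[[t]]$-linear, so it
takes $F$ to $\hat F'/t\hat F'$, which is therefore regular. Since $j\equiv-d_\Theta\bmod\rho$, the multidegree has
been changed, modulo $\rho$, by the reflection in $\Theta$. These reflections generate an affine Weyl group, which
takes any multidegree of positive degree to a nonnegative one.

So in all cases we may assume that $0<\delta\le\rho$ and all $d_\Theta\ge0$. Let $Z\subset C_0$ be a Cartier divisor
of this multidegree, cut out by disjoint transversal arcs. If $\delta=\rho$, put $G=\OO_Z$. If $\delta<\rho$, then by
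induction on the rank there is a regular bundle $G$ of rank $\rho-\delta$ and the same multidegree with $H^1(G)=0$:
deform the direct sum of $\OO(Z)$ and nontrivial elements of $\Pic^0$. In both cases the universal extension
$$0\to\OO^\delta\to F\to G\to0$$
is a bundle, and is the inverse spherical twist of $G$ in $\OO$. So $\End F=\End G$, and $F$ is regular.
\end{proof}

\subsection{Bundles defined by interpolation}

Fix a line bundle $\gamma$ of degree $d$ on $C_0$. Let $Y$ be the space of subschemes
$\Gamma_0\subset C_0\times\P^1$ that embed into both factors, with image in $C_0$ a Cartier divisor $Z\in|\gamma|$.
Assume that $Y$ is nonempty. Then $h^0(\gamma)=d$, and the embeddings of a given $Z$ into $\P^1$ form a smooth
irreducible variety of dimension $d$. So $Y$ is irreducible of dimension $2d-1$. For $b\ge0$ put
$$K_b=Rp_*I_{\Gamma_0}(b)=\ker\big(H^0(\P^1,\OO(b))\otimes\OO_{C_0}\to\OO_{\Gamma_0}(b)\big),$$
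where $p$ is the projection to $C_0$. This is a bundle of rank $b+1$ and determinant $\gamma^{-1}$.

\begin{prop}\label{interp-prop}
For general $\Gamma_0\in Y$ and $0\le b\le d-2$, the bundle $K_b$ is regular. In particular it is simple if
$\gcd(b+1,d)=1$.
\end{prop}

\begin{proof}
The case $b=0$ is clear. For $b\ge1$ the resolution of the diagonal of $\P^1$ gives exact sequences
\begin{gather}
0\to K_{b-1}\boxtimes\OO(-1)\to K_b\boxtimes\OO\to I_{\Gamma_0}(b)\to0,\label{beil}\\
0\to K_{b-1}\to K_b^{\oplus2}\to K_{b+1}\to0,\label{kosz}
\end{gather}
where the maps in \eqref{kosz} are multiplications by the coordinates of $\P^1$. We have
$\Hom(K_1,K_0)=H^0(K_1)=0$. So it suffices to prove two implications for $1\le b\le d-2$.

\emph{If $\Hom(K_b,K_{b-1})=0$ at some point of $Y$, then the general $K_b$ is regular.}
By duality $\Ext^1(K_{b-1},K_b)=0$. So the first map in \eqref{beil} extends along a deformation of $K_b$ to a regular
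bundle $K_b'$ with the same determinant. By the Hilbert--Burch theorem, the deformed cokernel is $I_{\Gamma_0'}(b)$
for a flat deformation $\Gamma_0'$ of $\Gamma_0$, and then $K_b'=Rp_*I_{\Gamma_0'}(b)$. The scheme $\Gamma_0'$ still
embeds into both factors, and its image $Z'\subset C_0$ is Cartier with $\OO(-Z')=\det K'_b$. So $\Gamma_0'\in Y$.

\emph{If $K_b$ is regular, then $\Hom(K_{b+1},K_b)=0$.}
By \eqref{kosz}, this space is a submodule of $(\End K_b)^{\oplus2}$. Each local factor of $\End K_b$ has a
one-dimensional socle, so a nonzero submodule contains a nonzero element $(\lambda z,\mu z)$ with $\lambda,\mu\in\C$.
Then $z$ kills the image of the multiplication $K_{b-1}\to K_b$ by a nonzero linear form. Let $\xi\in\P^1$ be the zero
of that form. By \eqref{beil}, $z$ factors through $I_{\Gamma_0}|_{C_0\times\xi}$, and hence through its quotient $J$
by the maximal subsheaf of finite length. Since $\Gamma_0$ embeds into $\P^1$, the sheaf $J$ is $\OO$ or the ideal of
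one reduced point. In both cases $\Hom(J,\OO)=H^1(J)^*=\C$. So the map $J\to K_b$ is given by a nonzero binary form
$g$ of degree $b$ with $J\cdot g|_Z=0$. This form vanishes on a subscheme of $\P^1$ of length at least $d-1>b$, a
contradiction.
\end{proof}

\section{Application to compatible Poisson brackets}

Let $V$ be a stable bundle on $C$ with $v(V)=(d,r)$. The bracket $\pi=q_{d,r}(C)$ is defined on
$\P=\P\Ext^1(V,\OO)$. Write $E_\phi$ for the extension with class $\phi$. We use the following facts from
\cite[Sec.\ 2]{HP} and \cite{GM}.
\begin{enumerate}
\item[(P1)] For $s_1,s_2\in\phi^\perp\subset\Hom(\OO,V)$ one has
$\pi_\phi(s_1,s_2)=\pm\langle\phi,MP(s_1,\phi,s_2)\rangle$, where $MP$ is the triple Massey product.
\item[(P2)] The rank of $\pi_\phi$ is $d-\dim\End E_\phi$, and its image is the kernel of the Kodaira--Spencer map
to $\Ext^1(E_\phi,E_\phi)$. Hence the family $E_\phi$ is versal for deformations with fixed determinant.
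\item[(P3)] The conormal Lie algebra of $\pi$ at $\phi$ is isomorphic to $\End E_\phi/\C$.
\item[(P4)] For $r<d-1$ the bracket determines $C$ up to isomorphism.
\end{enumerate}

\subsection{Construction of FO spaces}

The next argument extends \cite[Thm.\ 4.4]{HP} from pairs $(\OO,V)$ to arbitrary pairs.

\begin{proof}[Proof of Theorem B(i)]
The curve $C$ is an anticanonical divisor on a del Pezzo surface of any given deformation type. So by Theorem A(ii) it
lies on a surface $X$ of degree $k(d,r)$ with an exceptional pair $(V_1,V_2)$ of type $(d,r)$.

For $0\ne\theta\in H^0(X,-K)$ let $C_\theta$ be the zero divisor, with dualizing sheaf trivialized by the residue of
$1/\theta$. By Serre duality, $R\Hom_X(V_1,V_2)\to R\Hom_{C_\theta}(V_1,V_2)$ is an isomorphism. If $C_\theta$ is smooth,
then after an even shift of $V_2$ an autoequivalence takes the restricted pair to some $(\OO,V)$ as above.
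So $R\Hom_X(V_1,V_2)$ is a $d$-dimensional space $W$ in degree $0$, and all $\Ext$ groups between the restrictions
of $V_1,V_2$ have dimensions independent of $\theta$.

Formula (P1) thus defines a bivector $\kappa(\theta)$ on $\P(W^*)$ which depends regularly on $\theta\ne0$, and which
is $q_{d,r}(C_\theta)$ for smooth $C_\theta$. Rescaling $\theta$ rescales the identification
$W^*\simeq\Ext^1_{C_\theta}(V_2,V_1)$ by the same factor. So $\kappa$ is homogeneous of degree $1$, and hence linear.
If $\kappa(\theta)=0$ with $\theta\ne0$, then by (P4) every anticanonical pencil through $C_\theta$ is isotrivial.
This contradicts \cite[Cor.\ 6.6]{PR}, which gives a non-isotrivial pencil through any anticanonical curve in degree
$\ge4$. So the image of $\kappa$ has dimension $h^0(-K)=k(d,r)+1$.
\end{proof}

\begin{proof}[Proof of Theorem B(iii)]
Let $A$ be stable with $v(A)=(1,2)$, and let $Z\subset C$ consist of $m$ distinct points. The pair $(A(Z),A[1])$ has
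type $(4m,2m-1)$, so an autoequivalence identifies $\P$ with $\P\Hom(A,A(Z))$. The cone of the inclusion $\phi$ is
$\OO_Z^{\oplus2}$, with endomorphism algebra $\mathrm{Mat}_2(\C)^m$. By (P2) and (P3), $\pi$ vanishes at $\phi$ and the
conormal Lie algebra has a center of dimension $m-1$.

In an affine chart centered at $\phi$, global bivectors have coefficients of degree at most $3$. Write
$\pi=\pi_1+\pi_2+\pi_3$ accordingly. For a central linear form $s$, let $\xi$ be $s$ times the Euler field; this is a
global vector field. Then $L_\xi\pi_1=-s\pi_1$ and $L_\xi(s\pi_1)=0$, while $L^2_\xi\pi_2=L^2_\xi\pi_3=0$ by degree.
So $\pi+L_\xi\pi=\exp(L_\xi)\pi$ is projectively equivalent to $\pi$. The leading terms show that $\pi$ and these
$L_\xi\pi$ span a space of dimension $m$.
\end{proof}

\subsection{The degeneracy divisor}

From now on $\gcd(d,r+1)=1$. Then $d$ is odd, and we write $d=2n+1$.

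\begin{lemma}\label{deg-lem}
There are stable bundles $A,B$ on $C$ of ranks $a,a+1$, where $1\le a\le n$ depends only on $(d,r)$, and an
identification $\P=\P\Hom(A,B)$, with the following properties.

\noindent
(i) $\det A\simeq\det B$ has degree $-d$, and $(A,B)$ has type $(d,\pm r^{\pm1})$.

\noindent
(ii) The degeneracy scheme $\wt D\subset C\times\P$ of the universal map is integral of codimension $2$, and there is
an exact sequence
\begin{equation}\label{HB}
0\to A\boxtimes\OO(-1)\to B\boxtimes\OO\to I_{\wt D}(a)\to0.
\end{equation}

\noindent
(iii) The Pfaffian $\pi^n$ defines an integral hypersurface $D$, the map $\wt D\to D$ is birational, and
$D\dashrightarrow C$ has rational general fibers.

\noindent
(iv) The residue of $\pi^{-1}$ along $D$ is the pull-back of a nonzero regular $1$-form on $C$.
\end{lemma}

\begin{proof}
Apply an autoequivalence that takes the stable bundle of rank $r+1$ and determinant $\det V$ to $\OO$. Let $A,B$ be
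the images of $V[-1],\OO$. Both have degree $-d$. Using spherical twists in $\OO$ and even shifts, we make them bundles
of ranks $a,a+1$ with $1\le a\le d-2$. Duality followed by a twist in $\OO$ and a shift replaces $a$ by $d-1-a$, so we may
assume $a\le n$. This gives (i). The cones of the maps $\phi:A\to B$ correspond to the $E_\phi$, so they form a versal family.

On an elliptic curve, the Harder--Narasimhan stratum with factors $v_i$ has codimension
$\sum_{i<j}|\langle v_i,v_j\rangle|$. It follows that the locus where the cone has a direct summand of degree $\pm j$ has
codimension at least $j$. The cone is $\ker\phi[1]\oplus\operatorname{coker}\phi$, and a nonzero kernel has degree at
most $-d/a<-2$. So noninjective maps have codimension $\ge3$, and injective maps whose cokernel has torsion of length $j$
have codimension $\ge j$. By (P2), the set $D^\circ$ where the cone is $\OO(-p)\oplus\OO_p$ for some $p\in C$ is
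open and dense in the support of $D$.

A point of $D^\circ$ amounts to a point $p$, a surjection $\vartheta:B\to\OO(-p)$ and an injection $A\to\ker\vartheta$,
both up to scalars. Here $\Hom(\ker\vartheta,A)=0$, since $A$ is simple and the injection is not an isomorphism.
So $D^\circ$ is parametrized bijectively by an open subset of a tower of two projective bundles over $C$.

The miniversal deformation of $\OO(-p)\oplus\OO_p$ with trivial determinant has two parameters $p,\eta$, and is presented
near $p$ by the column $(z-p,\eta)$. Hence $D^\circ$ is smooth over $C$, and $\wt D$ maps isomorphically onto it there.
The rest of $\wt D$ has codimension $\ge3$ in $C\times\P$. So the determinantal scheme $\wt D$ is Cohen--Macaulay of
codimension $2$ and integral, and \eqref{HB} is its Hilbert--Burch resolution. Restricting \eqref{HB} to a general line
and pushing forward to $C$ shows that the line meets $D^\circ$ in $-\deg B=d$ points. The Pfaffian also has degree $d$,
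so it is reduced. This proves (ii) and (iii).

The map $D^\circ\to C$ is surjective. Indeed, each fiber of $\wt D\to C$ has codimension $2$ in $\P$, while by versality the
locus where the torsion has length $2$ and contains a given point has codimension at least $3$. The form $\pi^{-1}$ has a
logarithmic pole along $D^\circ$. Its residue is closed and nowhere zero, and the kernel of the residue is the image of $\pi$.
By (P2) this is the tangent space to the fiber of $D^\circ\to C$. So the residue descends to a $1$-form on $C$ without zeros
or poles.
\end{proof}

\subsection{Pencils}

Let $\pi_t=\pi_0+t\pi_\infty$ be a pencil spanning an FO space of type $(d,r)$ and dimension $2$. We attach the index $t$ to
the objects of Lemma \ref{deg-lem}. By part (iii) of the lemma, $D_t\dashrightarrow C_t$ is the Albanese map. Taking the Albanese
torsor over $\C(t)$ and its relatively minimal model, we obtain a genus one fibration $S\to\P^1$ and a rational map to $S$ from
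the total space of the $D_t$. It restricts to $D_t\dashrightarrow C_t$ for all but finitely many $t$, which we call \emph{ordinary}.

Recall that a Poisson structure on $S$ induces one on $\Hilb^nS$ \cite{Bot}. Likewise, a regular $2$-form on an open subset of $S$
induces one on its Hilbert scheme, degenerate exactly at the subschemes that meet its zero divisor.

\begin{prop}\label{hilb-prop}
The surface $S$ is a rational elliptic surface. There are an open set $U\subset\P$ with complement of codimension $\ge2$ and an
\'etale map $f:U\to\Hilb^nS$, such that the pencil is the pull-back of the pencil induced by $H^0(S,-K)$.
\end{prop}

\begin{proof}
Take $\pi_\infty$ general in the pencil and put $\omega_u=\pi_u^{-1}$. If $D_t$ were constant, then by Lemma \ref{deg-lem}(iv) a
combination of two of the $\omega_u$ would be regular on $\P$, hence zero. This is impossible. So the Pfaffian is
$\Pf(t,x)=g(t)G(t,x)$, with $G$ irreducible of degree $n'\ge1$ in $t$. For general $x$, each root $t_i(x)$ of $G$ gives a point
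$s_i(x)\in C_{t_i}$. These points define $f:\P\dashrightarrow\Hilb^{n'}S$.

Let $\alpha_t$ be the residue form on $C_t$, and put $\Omega=dt\wedge\alpha_t$. This is a rational $2$-form on $S$ with vertical
divisor. It has a simple pole along $C_\infty$, since $\alpha_t$ is of order $1/t$ there. Expanding $\omega_u$ in partial fractions
in $u$ and comparing residues along $\{t_i=u\}$, we get
\begin{equation}\label{pf}
\omega_u=\sum_{i=1}^{n'}\frac{s_i^*\Omega}{t_i-u}+\omega'_u,
\end{equation}
where $\omega'_u$ has poles in $u$ only at roots of $g$.

We use a fact from linear algebra. At $x\notin D_\infty$, the sum of the residues of $\omega_u\,du$ over a set of roots of
$\Pf(\cdot,x)$ of total multiplicity $\nu$ has rank $2\nu$. Indeed, it equals $\omega_\infty$ on the corresponding generalized
eigenspaces of $\pi_0\pi_\infty^{-1}$ and vanishes on the others. In particular $\sum s_i^*\Omega$ has rank $2n'$. So $f$ is
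dominant, and $S$ has no nonzero regular $1$-forms.

By relative minimality, the divisor of $\Omega$ is a rational combination of whole fibers. Suppose that $\Omega$ vanishes along a
fiber, say $C_0$. Let $x$ be a general point of $\{G(0,\cdot)=0\}$, so that $f$ is regular at $x$ and $x\notin D_\infty$. Let
$\nu'\ge1$ and $\nu''$ be the multiplicities of the root $0$ in $G(\cdot,x)$ and in $g$. Integrating \eqref{pf} over a small circle
around $u=0$ gives a holomorphic form near $x$ of constant rank $2(\nu'+\nu'')$. Its first summand is pulled back from
$\Hilb^{\nu'}$ of a neighborhood of $C_0$, so it is holomorphic and has rank $<2\nu'$ at $x$. Its second summand is then holomorphic
too, of generic rank $2\nu''$, so it has rank $\le2\nu''$ at $x$. This is a contradiction.

Thus $\operatorname{div}\Omega+C_\infty\le0$. By the canonical bundle formula this divisor is numerically
$\big(\chi(\OO_S)-1+\sum(1-1/\mu_j)\big)C_\infty$, where the $\mu_j$ are the multiplicities of the multiple fibers.
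As $\chi(\OO_S)\ge1$, we get $\operatorname{div}\Omega=-C_\infty$. So $S$ is rational by Castelnuovo's criterion, and any
$(-1)$-curve is a section.

The sum in \eqref{pf} is the pull-back of the form on $\Hilb^{n'}S$ induced by $\Omega/(t-u)$. So $\omega'_u$ is regular along any
given prime divisor of $\P$ for all but finitely many $u$. Its partial fraction coefficients are then regular $2$-forms on $\P$,
and so they vanish. Hence $\omega'_u=0$ and $n'=n$. Let $U$ be the set of points where $f$ is regular and $\Pf(\cdot,x)\not\equiv0$.
For $x\in U$ choose $u$ with $\Pf(u,x)\ne0$. Then $\omega_u$ is nondegenerate at $x$ and is the pull-back of a form regular at $f(x)$.
So $f$ is \'etale at $x$.
\end{proof}

\begin{prop}\label{pair-prop}
There is an exceptional pair of bundles $(V_1,V_2)$ on $S$, canonically determined by the pencil, with $c_1(V_1)=c_1(V_2)$.
It restricts to $(A_t,B_t)$ on a general fiber. For general $x\in\P=\P\Hom(A_t,B_t)$, the ideal sheaf of $f(x)$ is the cokernel
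of the unique extension of $x$ to a map $V_1\to V_2$.
\end{prop}

\begin{proof}
Let $\mathcal Z\subset S\times U$ be the pull-back of the universal subscheme. It is the closure of the graph of
$\{G=0\}\dashrightarrow S$. After discarding finitely many ordinary values, its fiber over each ordinary $t$ is therefore
$\wt D_t\cap(C_t\times U)$. Let $\ell\subset U$ be a general line and let $\Gamma\subset S\times\ell$ be the restriction of
$\mathcal Z$. It is flat over $\ell$. It is also flat over the $t$-line, since no $\Pf(t,\cdot)$ vanishes on $\ell$. With $p$ the
projection to $S$, put
$$V_1=Rp_*I_\Gamma(a-1),\qquad V_2=Rp_*I_\Gamma(a).$$
Both have $c_1=-\gamma$, where $\gamma=p_*\Gamma$, and there is an exact triangle
\begin{equation}\label{glob}
V_1\boxtimes\OO(-1)\to V_2\boxtimes\OO\to I_\Gamma(a).
\end{equation}
Over an ordinary fiber this is the restriction of \eqref{HB}. In particular $V_1,V_2$ restrict to $A_t,B_t$.

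\emph{Step 1: the remaining fibers.} Let $C_0$ be one of them. The line $\ell$ meets the components of $\{\Pf(0,\cdot)=0\}$
transversally at general points. Since $f$ is \'etale, at such a point $x$ exactly one point of $f(x)$ lies on $C_0$. That point is
reduced, is general on a component of $C_0$, and crosses it transversally as $x$ moves along $\ell$. Any two of these $x$ form a general
pair, because they determine $\ell$, so they give distinct points of $C_0$. Hence the fiber $\Gamma_0$ belongs to the space $Y$ of
Proposition \ref{interp-prop} for the line bundle $\gamma|_{C_0}$.

We claim that it is a general point of $Y$. The space of parametrized lines has dimension $2d-1=\dim Y$. Since $f$ is \'etale, its
tangent space is $H^0(\ell,T_\P)=H^0(N)$, where $N$ is the normal sheaf of $\Gamma$. For fixed $t$ and general $\ell$, the differential
of $\ell\mapsto\Gamma_t$ has kernel $H^0(N(-C_t))$. As all fibers are linearly equivalent, the dimension of this space does not depend
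on $t$. For ordinary $t$ the map is injective, because $\Gamma_t$ determines the resolution \eqref{glob} on $C_t\times\ell$ and $A_t,B_t$
are simple. So the kernel vanishes for general $\ell$, which proves the claim.

Both $a$ and $a+1$ are prime to $d$. By Proposition \ref{interp-prop}, $V_1$ and $V_2$ restrict to simple bundles on every fiber.
So they are bundles, and their sheaves of traceless endomorphisms have no cohomology on any fiber. Hence they are exceptional.
Being rigid, they do not depend on the general line $\ell$.

\emph{Step 2: semiorthogonality.} The relative $\Ext$ sheaves of $I_\Gamma$ with itself over $\ell$ are $\OO$ in degree $0$ and
$T_\P|_\ell=\OO(2)\oplus\OO(1)^{d-2}$ in degree $1$. So $\Ext^*(I_\Gamma,I_\Gamma(-2))$ has total dimension $2$. Compute the same group
from \eqref{glob}. The first page of the spectral sequence consists of $\Ext^j(V_2,V_1)^{\oplus2}$ in total degree $j$, and of
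$\End V_1\oplus\End V_2=\C^2$ in total degree $1$. The only possible differential starts from $\Hom(V_2,V_1)^{\oplus2}$, which vanishes
because $\Hom(B_t,A_t)=0$. Hence $\Ext^*(V_2,V_1)=0$.

By Serre duality, $\Hom(V_1,V_2)\to\Hom(A_t,B_t)$ is now an isomorphism. The last assertion follows by restricting \eqref{glob} to $x\in\ell$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem B(ii)]
Let $L$ be an FO space of type $(d,r)$ and dimension $k+1\ge3$. The Albanese construction gives a smooth family of genus one curves
over an open subset of $\P(L)$. Fix a general $[\pi]$ in this subset, with curve $C$ and bundles $A,B$. Let $P=\P(L/\C\pi)\simeq\P^{k-1}$
be the space of pencils through $[\pi]$. Propositions \ref{hilb-prop} and \ref{pair-prop}, applied at the generic point of $P$, give over
a dense open $P^\circ\subset P$ a smooth family of rational elliptic surfaces $S_\lambda\supset C$, with exceptional pairs restricting to
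$(A,B)$. On one of these surfaces choose $x_1,\dots,x_{10}$ as in Corollary \ref{basis-cor}, with block sizes $m_i$ and lattice
$\Lambda\subset K_0$. We show that $k\le m_i$ for some $i$.

\emph{Step 1: monodromy permutes the $x_j$ within blocks.} Monodromy acts on $K_0$ through its action on $\Pic$, where it fixes $K$ and
$\gamma=-c_1(V_i)$. The isometries of $\Pic$ fixing $K$ form the affine Weyl group of type $E_8$. As $\gamma\cdot K\ne0$, the stabilizer of
$\gamma$ is generated by the reflections in classes $\alpha$ with $\alpha^2=-2$ and $\alpha\cdot K=\alpha\cdot\gamma=0$. The class
$y\in K_0$ with Chern character $(0,\alpha,0)$ satisfies $\chi(y,z)=\chi(z,y)=-\alpha\cdot c_1(z)$. So it is orthogonal to $V_1,V_2$ and is
a root of $\Lambda$. By Proposition \ref{tri-prop}, $y=x_j-x_{j'}$ with $j,j'$ in one block. The reflection $z\mapsto z-\chi(y,z)y$ swaps
$x_j$ and $x_{j'}$ and fixes the other basis vectors.

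The determinants of the $x_j|_C$ in the $i$th block therefore define a map $P^\circ\to\operatorname{Sym}^{m_i}C$. Their sum is constant,
because $P$ is rational. So we get rational maps
$$h_i:P\dashrightarrow\P^{m_i-1}.$$

\emph{Step 2: the map $(h_i)_i$ is generically finite.} Along a curve contracted by it, the restriction $\Pic S_\lambda\to\Pic C$ is locally
constant. This homomorphism determines the plane embedding of $C$ and the nine points to be blown up, so $(S_\lambda,C)$ is locally constant.
So are the rigid bundles $V_1,V_2$. By Proposition \ref{pair-prop} these data determine $f$, and by Proposition \ref{hilb-prop} they determine
the pencil $\lambda$. This is a contradiction.

\emph{Step 3: the degrees of the $h_i$.} Let $\deg h_i$ be the degree of $h_i^*\OO(1)$ on a general line in $P$. Let $T$ be a smooth projective
curve covering this line, with degree $\delta$, over whose generic point the surfaces have a blow-down to $\P^2$. Denote the classes of a line
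and of the exceptional divisors by $h,e_1,\dots,e_9$. Restriction to $C$ gives a linear map
$$\wp:\Pic_\R\to(\operatorname{Mor}(T,C)/C)\otimes\R,\qquad\wp(K)=0.$$
On the target, the degree of a morphism is a quadratic form.

Enlarging $T$ and translating $C$ by a morphism $T\to C$, we make $h|_C$ constant. The nine points then become morphisms $T\to C$ with classes
$\wp(e_j-h/3)$. Blowing them up successively on the proper transform of $C\times T\subset\P^2\times T$ extends our family to a smooth family
$\mathcal S\to T$ of rational elliptic surfaces. The normal bundle of $C\times T$ in $\mathcal S$ is the pull-back of a line bundle $\mathcal N$
on $T$, and we claim that
\begin{equation}\label{degN}
-\deg\mathcal N=\sum_{j=1}^9\deg\wp(e_j-h/3)=\sum_{j=1}^{10}\deg\wp(c_1(x_j))=\delta\sum_i\deg h_i.
\end{equation}
The first equality is the effect of the blow-ups on the normal bundle. The last follows by pulling back the hyperplane of divisors that contain
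a given point of $C$.

For the middle equality, both sums are the trace of the quadratic form $\deg\circ\wp$ on the Euclidean space $K^\perp_\R/\R K$, whose metric is
minus the intersection form. For the first sum this holds because the $e_j-h/3$ have Gram matrix $(\delta_{jj'}-1/9)$, a projector of rank $8$.
For the second, $c_1$ identifies $\Lambda_\R$ isometrically with this space. Subtracting from each $x_j$ the average of its block does not change
$\wp(c_1(x_j))$, and the resulting vectors again have a projector as Gram matrix. Their orthogonal complement consists of combinations of block
sums, which $\wp\circ c_1$ kills.

\emph{Step 4: $\deg\mathcal N\ge-\delta$.} The bases of the elliptic fibrations $\mathcal S_\lambda$ form a $\P^1$-bundle over $T$, in which the
section $[C]$ has normal bundle $\mathcal N$. The pencils in $\P(L)$ form a second $\P^1$-bundle, in which the section $[\pi]$ has a normal bundle
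$\mathcal N'$ of degree $-\delta$. The two are identified over an open subset of $T$. Near any $\lambda_0\in T$, in fiber coordinates vanishing on
the sections, the identification is
$$z'=\frac{\beta_1z}{1+\beta_2z}$$
with $\beta_1,\beta_2$ meromorphic in $\lambda$. Suppose that $\beta_1(\lambda_0)=0$. Then $z'\to0$ as $\lambda\to\lambda_0$, locally uniformly on the
complement of one point of the $z$-sphere. The rational elliptic surface $\mathcal S_{\lambda_0}$ has at least two singular fibers, and each is a limit
of singular fibers of nearby surfaces. So there are singular fibers over points of $\P(L)$ arbitrarily close to $[\pi]$, contrary to the choice of
$\pi$. Thus $1/\beta_1$ defines a nonzero regular map $\mathcal N'\to\mathcal N$, as required.

By \eqref{degN} we get $\sum\deg h_i\le1$. So only one $h_i$ is nonconstant, and by Step 2 it is generically finite. Hence $k-1\le m_i-1$, and
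$k\le k(d,r)$.
\end{proof}

\end{document}
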